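# Four-Loop Soft Masses from Analytic Continuation into Superspace

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the soft terms of minimal gauge mediation at leading order in $F/M^2$, through four loops for gaugino and scalar masses and through three loops for $A$ terms. The results hold for product gauge groups and include the Yukawa couplings of both the messengers and the light fields. They follow from known renormalization group functions and one finite two-loop matching constant, which we evaluate. We also determine where gaugino screening ends. At fixed messenger pole masses, the messenger Yukawa couplings drop out of the gaugino masses even at four loops, while a hidden gauge coupling survives with coefficient $48\zeta(3)$. A hypercharge $D$ term first enters the scalar masses at four loops, and we give it in closed form. For a small number of messengers, the four-loop QCD correction to the squark masses exceeds the three-loop one.

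## 1 Introduction

Gauge mediation makes the superpartner spectrum calculable. Heavy messengers acquire a mass $M+\theta^2F$, and gauge interactions pass the breaking of supersymmetry to the light fields. For $F\ll M^2$, Giudice and Rattazzi [1] obtained the soft terms by continuing the $M$ dependence of supersymmetric couplings into superspace.

Arkani-Hamed, Giudice, Luty and Rattazzi [2] defined this continuation to all orders. They computed the next-to-leading order (NLO) corrections, which are two-loop effects for gauginos and three-loop effects for scalars. They also showed that messenger interactions cannot affect gaugino masses below four loops, and estimated the size of the four-loop effect.

The two-loop gaugino masses were computed for arbitrary $F/M^2$ in Ref. [3], and the gluino pole mass was studied at the same order in Ref. [4]. The two-loop $B$ term and the three-loop top Yukawa term in the Higgs mass were considered in Refs. [5, 6]. Exact relations for running gaugino masses were found in Ref. [7], and screening was re-examined in Ref. [8].

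The closest higher-order work is Ref. [9]. It expresses threshold corrections through discontinuities of anomalous dimensions and discusses screening at three loops. Beyond NLO, however, the $\overline{\rm DR}$ couplings themselves jump at the threshold, and these finite jumps must be supplied. To our knowledge, the complete boundary conditions have remained at NLO.

Here we go two orders further for gauginos and one order further for scalars. The main results are Eq. (4.3) for the $A$ terms, Eq. (4.6) for the gaugino masses, and Eqs. (4.13) and (4.17) for the scalar masses. As with the Higgs low-energy theorems of QCD [10], the gain comes from the fact that mass derivatives of a matching function are fixed by its lower orders.

Section 2 sets up the formalism, and Section 3 derives the matching conditions. Section 4 contains the soft terms. Section 5 tests the new constants by direct calculation, and Section 6 concludes.

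## 2 Superfield Couplings across a Threshold

### 2.1 The Model

Consider messengers $\Phi_\sigma,\bar\Phi_\sigma$, light fields $\phi_r$ and a singlet $X$, with

$$
W=\sum_\sigma\lambda_\sigma X\Phi_\sigma\bar\Phi_\sigma+\tfrac16Y^{ijk}\phi_i\phi_j\phi_k,\qquad X=X_0(1+\theta^2\Lambda),\qquad \Lambda=F/M. \tag{2.1}
$$

The gauge group has factors $I$ with couplings $a_I=g_I^2/16\pi^2$. It is anomaly free, contains at most one $U(1)$ (with traceless charge), and may include hidden factors. We take the anomalous dimensions to be diagonal, as they are in the supersymmetric Standard Model with third-generation Yukawa couplings. The singlet propagates. To make it a pure background, send $\lambda_\sigma\to0$ at fixed messenger masses.

Primes refer to the theory above the threshold. We use dimensional reduction in the all-orders $\overline{\rm DR}'$ scheme of Ref. [2]. As there, we take this regulator to preserve supersymmetry at the orders considered.

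Let $\partial=\partial/\partial\ln|X|^2$ at fixed high-energy couplings. In units $\Lambda=1$, the soft terms are [2]

$$
M_I\equiv a_I\rho_I=\partial\ln a_I,\qquad A_r=\partial\ln Z_r,\qquad \tilde m_r^2=-\partial^2\ln Z_r. \tag{2.2}
$$

The trilinear couplings are $(A_i+A_j+A_k)Y^{ijk}$. A $U(1)$ factor adds a $D$ term to $\tilde m^2_r$, which we treat in Section 4.5.

### 2.2 Renormalization Group Functions

Let $C_{Ir}$ and $T_{Ir}$ be Casimirs and Dynkin indices, and let $G_I$ be the adjoint Casimir. Define $T_I=\sum_rT_{Ir}$ and $Q_I=T_I-3G_I$, summing over light fields. We abbreviate

$$
c_r=\sum_Ia_IC_{Ir},\qquad \langle f\rangle_r=\sum_Ia_I^2C_{Ir}f_I,\qquad {\rm tr}_I\,e=\sum_rT_{Ir}e_r.
$$

We usually suppress the indices. Inside $\langle\;\rangle$, every suppressed group index is the summed one.

For the Yukawa couplings, we define

$$
y_i=\sum_{jk}\frac{|Y^{ijk}|^2}{32\pi^2},\qquad 
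\mathcal Y[e]_i=\sum_{jk}\frac{|Y^{ijk}|^2}{32\pi^2}(e_i+e_j+e_k),\qquad
S[e,f]_i=\sum_{jk}\frac{|Y^{ijk}|^2}{16\pi^2}e_jf_k.
$$

We also write $S[e]=\mathcal Y[e]-ye$. The symbol $\mathcal Y[e,f]$ means $\mathcal Y[e]$ with a further factor $(f_i+f_j+f_k)$ in the sum. A superscript $(n)$ counts loops.

With $d\ln Z_r/d\ln\mu^2=-\gamma_r$, the anomalous dimension of Jack, Jones and North [11] reads

$$
\begin{aligned}
\gamma^{(1)}&\equiv P=y-2c,\qquad\qquad \gamma^{(2)}=P^2-\mathcal Y[P]+2\langle Q\rangle,\\
\gamma^{(3)}&=\kappa\Big\{4\langle aGT-{\rm tr}\,c\rangle-\mathcal Y\langle G\rangle-5\mathcal Y[c^2]+4cS[c]+S[c,c]+S[S[c]]\\
&\qquad\quad+cS[P]-2S[cP]-S[c,P]+\tfrac14\mathcal M\Big\}\\
&\quad+2S[S[P]]-\tfrac12S[P,P]-S[P^2]+4cS[P]+4S[cP]+8c^2P\\
&\quad+2P\langle Q\rangle-4\mathcal Y\langle Q\rangle+\langle2aQ^2+10aQG-10\,{\rm tr}P\rangle .
\end{aligned}\tag{2.3}
$$

Here $\kappa=6\zeta(3)$. The nonplanar term $\mathcal M$ contains no gauge coupling and will drop out. Ref. [11] treats a simple group. The extension to products is unambiguous, because each $G$, $Q$ or trace belongs to a definite gauge line.

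Let $m_\sigma(\mu)$ be the running messenger mass, and set

$$
L_\sigma=\ln(\mu^2/m_\sigma^2),\qquad x_\sigma=|\lambda_\sigma|^2/16\pi^2,\qquad P_X=\sum_\sigma x_\sigma\dim\Phi_\sigma .
$$

The messenger anomalous dimensions are

$$
P_\sigma=x_\sigma-2c_\sigma,\qquad \gamma_\sigma^{(2)}=P_\sigma^2-x_\sigma(2P_\sigma+P_X)+2\langle Q'\rangle_\sigma. \tag{2.4}
$$

If $n_\sigma$ is the Dynkin index of the pair $\Phi_\sigma,\bar\Phi_\sigma$, we need the following sums for each gauge factor:

$$
\begin{gathered}
N=\sum n_\sigma,\qquad \ell=\sum n_\sigma L_\sigma,\qquad s=\sum n_\sigma L_\sigma^2,\qquad Q'=Q+N,\\
p=\sum n_\sigma P_\sigma,\qquad \tilde p=\sum n_\sigma P_\sigma(L_\sigma+2),\qquad h=\sum n_\sigma c_\sigma-aGN .
\end{gathered}\tag{2.5}
$$

### 2.3 Soft Terms from the Matching Functions

A matching quantity depends on $\mu$ through the running parameters of the full theory, and explicitly through the $L_\sigma$. Let $\mathcal B$ be the part of $d/d\ln\mu^2$ that acts on the running couplings and masses. Since $\partial L_\sigma=-1$, we have

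$$
\frac{d}{d\ln\mu^2}=\mathcal B-\partial,\qquad \mathcal BL_\sigma=-2\gamma'_\sigma. \tag{2.6}
$$

Apply this to $z_r=\ln(Z_r/Z_r')$, whose total derivative is $\gamma'_r-\gamma_r$. Then apply it to $A_r=\partial z_r$, whose total derivative is $-\partial\gamma_r$. To all orders,

$$
A_r=\mathcal Bz_r-(\gamma_r'-\gamma_r),\qquad \tilde m_r^2=-\mathcal BA_r-\partial\gamma_r. \tag{2.7}
$$

Each anomalous dimension is evaluated at the couplings of its own theory. On low-energy couplings, Eq. (2.2) gives

$$
\partial a=a^2\rho,\qquad \partial P=-2\langle\rho\rangle-\mathcal Y[A],\qquad \partial\mathcal Y[e]=\mathcal Y[\partial e]-\mathcal Y[A,e]. \tag{2.8}
$$

The operator $\mathcal B$ raises the loop order. The two-loop value of $z$ therefore suffices for $A$ at three loops and $\tilde m^2$ at four.

## 3 Matching at the Messenger Scale

### 3.1 Wavefunctions

We match bare quantities at zero momentum in $d=4-2\epsilon$, where graphs without messengers are scaleless. The first contribution to $z$ is a transverse vacuum polarization $g^2\Pi(k)/16\pi^2$ inserted in the vector line of the one-loop self-energy. For a constant background only the seagull supergraph survives, and it gives

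$$
\frac{\delta Z_r}{Z_r}=2C_r\,g^2a\int\frac{d^dk}{(2\pi)^d}\frac{\Pi(k)}{k^4}. \tag{3.1}
$$

For a messenger pair, $\Pi$ is $n_\sigma$ times the scalar bubble. Its value at $k=0$ is $n_\sigma E/\epsilon$, where $E=\Gamma(1+\epsilon)e^{\epsilon(\gamma_E+L_\sigma)}$.

We need the standard vacuum integral with two massive lines of powers $\alpha,\beta$ and one massless line of power $\nu$. In units $m_\sigma=1$, with loop factors removed, it is

$$
I_{\alpha\beta\nu}=\frac{E^2}{\Gamma^2(1+\epsilon)}\,
\frac{\Gamma(\alpha+\beta+\nu-d)\Gamma(\alpha+\nu-\frac d2)\Gamma(\beta+\nu-\frac d2)\Gamma(\frac d2-\nu)}
{\Gamma(\alpha)\Gamma(\beta)\Gamma(\alpha+\beta+2\nu-d)\Gamma(\frac d2)}. \tag{3.2}
$$

The bare matching correction is thus

$$
2C_rn_\sigma a^2I_{112}=-\frac{C_rn_\sigma a^2E^2}{\epsilon^2(1-\epsilon)(1+2\epsilon)}.
$$

The counterterms in $\ln Z_r$ that differ between the two theories are $2C_ra/\epsilon+C_rQa^2(1/\epsilon^2-1/\epsilon)$. At one loop, each pair contributes $n_\sigma a^2(E-1)/\epsilon$ to $a'-a$. Its contribution to $z_r$ is therefore $C_rn_\sigma a^2$ times

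$$
-\frac{E^2(1-\epsilon+3\epsilon^2)}{\epsilon^2}+\frac{2(E-1)}{\epsilon^2}+\frac1{\epsilon^2}-\frac1\epsilon
=-\frac{(E-1)^2}{\epsilon^2}+\frac{E^2-1}{\epsilon}-3E^2 .
$$

All poles cancel, and we obtain

$$
z^{(2)}=-\langle s-2\ell+3N\rangle. \tag{3.3}
$$

The term $3N$ is the constant that the renormalization group does not determine.

### 3.2 Gauge Couplings

The holomorphic coupling $\mathcal S_I$ runs and matches at one loop only [2, 7]. It is related to the $\overline{\rm DR}$ coupling by

$$
16\pi^2(\mathcal S+\mathcal S^\dagger)=H+2\,{\rm tr}\ln Z+{\rm const},\qquad H=\frac1a+2G\ln a+u+w+\cdots, \tag{3.4}
$$

where $u$ and $w$ are of first and second order in the couplings.

The condition $dH/d\ln\mu^2=-Q+2\,{\rm tr}\gamma$ fixes $u$ and $w$ uniquely. To see this, note that the lowest homogeneous part of the difference of two solutions is conserved by the one-loop flow. Add enough spectator fields to make every $Q_I$ positive. All couplings then flow to zero in the infrared, so this part vanishes. It is a polynomial in the number of spectators, so it also vanishes without them.

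For a simple group, Refs. [12, 13] show that the coupling defined by $1/\hat a=1/a+u+w+2aGu$ obeys

$$
\frac{d\hat a}{d\ln\mu^2}=\hat a^2\,\frac{Q-2\,{\rm tr}\gamma}{1-2G\hat a}
$$

through four loops, where

$$
u={\rm tr}P-aQG,\qquad w=\tfrac{10}3aGu+\tfrac43{\rm tr}\gamma^{(2)}+\tfrac13\left({\rm tr}P^2-a^2Q^2G\right). \tag{3.5}
$$

Expanding $1/\hat a+2G\ln\hat a$ shows that these are the functions in Eq. (3.4).

Equation (3.5) also holds for product groups. The terms of $u$ and $w$ carry the group factors of two- and three-loop vacuum polarizations. Only two pairs of these factors become identical for a simple group. The possible correction is therefore

$$
\eta_1\left(aG\,{\rm tr}\,c-{\rm tr}\langle G\rangle\right)+\eta_2\left(aT\,{\rm tr}\,c-{\rm tr}\langle T\rangle\right),
$$

with universal numbers $\eta_{1,2}$. Now take an $\mathcal N=2$ theory. The gauge couplings run at one loop, the hypermultiplets have $\gamma=0$, and the adjoint fields have $\gamma=aQ$. Hence $H=1/a+2G\ln a$, and Eq. (3.5) correctly gives $u=w=0$. The correction must then vanish for two factors with a bifundamental and any number of flavors, which forces $\eta_1=\eta_2=0$.

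We can now match. The holomorphic mass and the messenger wavefunctions combine into $m_\sigma$, so that

$$
H+2\,{\rm tr}\,z=H'+\ell. \tag{3.6}
$$

The one-loop matching of Section 3.1 shows that there is no additive constant. Since $u'-u=p-aGN$ at lowest order, the two-loop relation is

$$
\frac1a-\frac1{a'}=\ell+\tau,\qquad \tau=p+aG(2\ell-N). \tag{3.7}
$$

Acting with $\partial$ on Eq. (3.6) gives

$$
(1-2aG)\,\rho=N+2\,{\rm tr}A+\partial(u+w+\cdots). \tag{3.8}
$$

The omitted terms first affect the gaugino mass at five loops.

## 4 Gauge-mediated Supersymmetry Breaking

We express all results in terms of the low-energy gauge and Yukawa couplings.

### 4.1 $A$ Terms at Three Loops

The couplings of the two theories differ by $a'-a=a^2(\ell+\tau+a\ell^2)$ and $y'-y=\mathcal Y[z]$. At two loops this gives $\gamma'-\gamma=2\langle N-\ell\rangle$. At three loops,

$$
\begin{aligned}
(\gamma'-\gamma)^{(3)}={}&\mathcal Y[z^{(2)}]-2\langle\tau+a\ell^2\rangle\\
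&+2\mathcal Y\langle\ell\rangle-4P\langle\ell\rangle+4\langle aQ'\ell\rangle\\
&+2P\langle N\rangle-4\mathcal Y\langle N\rangle+\langle2aN(2Q+N)+10aGN-10p-4\kappa h\rangle .
\end{aligned}\tag{4.1}
$$

The three lines come from $\gamma^{(1)}$, $\gamma^{(2)}$ and $\gamma^{(3)}$, respectively. From Eq. (3.3),

$$
(\mathcal Bz)^{(3)}=-2\langle aQ'(s-2\ell+3N)\rangle+4\langle\tilde p-3p\rangle. \tag{4.2}
$$

Equation (2.7) now yields

$$
\begin{aligned}
A^{(2)}={}&2\langle\ell-N\rangle,\\
A^{(3)}={}&\mathcal Y\langle s-4\ell+7N\rangle+2P\langle2\ell-N\rangle\\
&+\big\langle4\tilde p+4\kappa h+4aG(\ell-3N)+2a\ell^2-2aQ(s+5N)-2aN(s+4N)\big\rangle .
\end{aligned}\tag{4.3}
$$

### 4.2 Gaugino Masses at Four Loops

Equation (2.8) gives

$$
\partial u=-2\,{\rm tr}\langle\rho\rangle-{\rm tr}\mathcal Y[A]-a^2QG\rho,\qquad
(\partial\gamma^{(2)})^{(3)}=2\mathcal Y\langle N\rangle-4P\langle N\rangle+4\langle aQN\rangle. \tag{4.4}
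$$

At the order needed,

$$
\begin{aligned}
\partial w={}&\tfrac{10}3aG\left(aN\,{\rm tr}P-2\,{\rm tr}\langle N\rangle-2a^2QGN\right)-\tfrac23a^3Q^2GN\\
&+{\rm tr}\left(\tfrac83\mathcal Y\langle N\rangle-\tfrac{20}3P\langle N\rangle+\tfrac{16}3\langle aQN\rangle\right).
\end{aligned}\tag{4.5}
$$

Solving Eq. (3.8) order by order, we find $M_I=a_I\Lambda\rho_I$ with

$$
\begin{aligned}
\rho^{(1)}={}&N,\qquad \rho^{(2)}=2aGN,\qquad \rho^{(3)}={\rm tr}\langle4\ell-6N\rangle+a^2G(4G-Q)N,\\
\rho^{(4)}={}&{\rm tr}\Big\{\mathcal Y\big\langle2s-10\ell+\tfrac{56}3N\big\rangle+P\big\langle8\ell-\tfrac{32}3N\big\rangle\\
&\quad+\big\langle8\tilde p+8\kappa h+4aG(2\ell-7N)+4a\ell^2-aQ(4s+\tfrac{44}3N)-4aN(s+4N)\big\rangle\Big\}\\
&+aG\Big\{{\rm tr}\big\langle8\ell-\tfrac{56}3N\big\rangle+\tfrac{10}3aN\,{\rm tr}P+a^2N\big(8G^2-\tfrac{32}3QG-\tfrac23Q^2\big)\Big\}.
\end{aligned}\tag{4.6}
$$

The first two orders agree with Refs. [2, 3]. Equations (4.3) and (4.6) allow unequal messenger masses.

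### 4.3 The End of Gaugino Screening

Messenger interactions enter Eq. (4.6) only through $\tilde p$ and $h$. To interpret these terms, we pass to pole masses.

The one-loop Yukawa self-energy of a messenger is $x_\sigma$ times a bubble with one massless line. On shell, the subtracted bubble equals $L_\sigma+2$. The gauge contribution follows by replacing $x_\sigma$ with $-2c_\sigma$, since the two cancel for an $\mathcal N=2$ hypermultiplet. Therefore

$$
m_\sigma^{\rm pole}=m_\sigma\left[1-P_\sigma(L_\sigma+2)\right],\qquad \ell^{\rm pole}=\ell+2\tilde p. \tag{4.7}
$$

The term $4\,{\rm tr}\langle\ell\rangle$ in $\rho^{(3)}$ and the term $8\,{\rm tr}\langle\tilde p\rangle$ in $\rho^{(4)}$ add up to exactly $4\,{\rm tr}\langle\ell^{\rm pole}\rangle$. The same happens in Eq. (4.3). The remaining quantity $h$ contains no Yukawa coupling.

*At fixed messenger pole masses and low-energy couplings, the gaugino masses are independent of the $\lambda_\sigma$ through four loops, and the $A$ terms through three loops.* The four-loop Yukawa threshold effect estimated in Ref. [2] thus has coefficient zero in terms of physical masses.

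A hidden gauge interaction behaves differently. Suppose the messengers are charged under a factor $K$ that does not act on the observable fields. The term $8\kappa h$ then gives

$$
\delta M_I=48\,\zeta(3)\,a_Ia_K\Lambda\sum_Ja_J^2\Big(\sum_rT_{Ir}C_{Jr}\Big)\Big(\sum_\sigma n_{J\sigma}C_{K\sigma}\Big). \tag{4.8}
$$

No term in this sum is negative, so no cancellation is possible. For gauge interactions, screening ends at four loops.

### 4.4 Scalar Masses at Four Loops

Equations (2.6) and (4.6), together with the two-loop beta function, give

$$
\mathcal Ba=a^2\left(Q'+2aGQ'-2\,{\rm tr}P+\cdots\right).
$$

At lowest order we also have $\mathcal BP=\mathcal Y[P]-2\langle Q'\rangle$ and $\mathcal B\mathcal Y[e]=\mathcal Y[\mathcal Be]+\mathcal Y[P,e]$. Through three loops, Eq. (2.7) yields

$$
\tilde m^{2(2)}=2\langle N\rangle,\qquad
\tilde m^{2(3)}=\mathcal Y\langle2\ell-4N\rangle+4P\langle N\rangle+4\langle p+aGN+aN^2-aQ'\ell\rangle. \tag{4.9}
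$$

For one gauge factor and $Y=0$, this is the NLO result of Ref. [2].

The formulas above determine the four-loop term for any $L_\sigma$. We display it at a common threshold, setting $L_\sigma=0$ after differentiating. Using $\mathcal BP_\sigma=P_\sigma^2-\gamma_\sigma^{(2)}$, we find

$$
\begin{aligned}
-(\mathcal BA)^{(4)}={}&-7\mathcal Y[P,\langle N\rangle]-\mathcal Y\langle8p+14aQ'N\rangle+P\langle8p+4aQ'N\rangle+2\big(\mathcal Y[P]-2\langle Q'\rangle\big)\langle N\rangle\\
&+\big\langle\Omega+a^2NQ'(44G+30Q+24N)\big\rangle,
\end{aligned}\tag{4.10}
$$

where

$$
\Omega=12\sum n_\sigma\gamma_\sigma^{(2)}+8a(G-2Q')p-8aN\,{\rm tr}P-4\kappa\Big(2aQ'h+\sum n_\sigma\langle Q'\rangle_\sigma-a^2GNQ'\Big). \tag{4.11}
$$

The three orders of $\gamma$ contribute

$$
\begin{aligned}
-(\partial\gamma^{(1)})^{(4)}&=2\langle\rho^{(3)}\rangle+\mathcal Y[A^{(3)}],\\
-(\partial\gamma^{(2)})^{(4)}&=(\mathcal Y-2P)\big[2\mathcal Y\langle N\rangle-4\langle aGN\rangle\big]+2\mathcal Y[P,\langle N\rangle]-8\langle a^2QGN\rangle,\\
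-(\partial\gamma^{(3)})^{(4)}&=-\sum_IN_Ia_I^2\,\frac{\partial\gamma^{(3)}}{\partial a_I}.
\end{aligned}\tag{4.12}
$$

The sum is the four-loop scalar mass, in units of $\Lambda^2$:

$$
\begin{aligned}
\tilde m^{2(4)}={}&-\sum_IN_Ia_I^2\frac{\partial\gamma^{(3)}}{\partial a_I}
+9\mathcal Y\big[\mathcal Y\langle N\rangle\big]-2\mathcal Y\big[P\langle N\rangle\big]-4P\,\mathcal Y\langle N\rangle-5\mathcal Y[P,\langle N\rangle]\\
&+2\big(\mathcal Y[P]-2\langle Q'\rangle\big)\langle N\rangle+\mathcal Y\big\langle4\kappa h-aN(16G+24Q+22N)\big\rangle+P\big\langle8p+aN(8G+4Q')\big\rangle\\
&+\Big\langle\Omega-12\,{\rm tr}\langle N\rangle+a^2N\big[8G^2+34GQ+44GN+Q'(30Q+24N)\big]\Big\rangle .
\end{aligned}\tag{4.13}
$$

For a simple group without Yukawa couplings, let $C$ and $C_M$ be the scalar and messenger Casimirs, and let $\Delta=\sum_rT_rC_r$. Then

$$
\begin{aligned}
\tilde m^2={}&2CNa^2\Lambda^2\left[1+2a(G+N-2C-2C_M)+a^2\mathcal K\right],\\
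\mathcal K={}&24C^2+24C_M^2+16CC_M-8G(C+C_M)+4G^2-6CN+28C_MQ'-28\Delta\\
&+2GQ+22GN+12Q^2+27QN+12N^2-36\zeta(3)\left[TG-\Delta+Q'(C_M-G)\right].
\end{aligned}\tag{4.14}
$$

### 4.5 The Hypercharge $D$ Term

A $U(1)$ with charges $q_r$ and coupling $a_Y$ adds a Fayet–Iliopoulos contribution $a_Yq_r\Sigma$ to the scalar masses. Charge conjugation in the messenger sector forbids it at low orders, but the light fields break this symmetry [14].

Let ${\rm Tr}$ run over all light components. Anomaly cancellation and charge conservation give ${\rm Tr}\,q\langle f\rangle={\rm Tr}\,q\mathcal Y[e]=0$. We let $F$ vary slowly in space, and match the term bilinear in $F$ in the 1PI tadpole of $D$, at momentum $k\ll M$.

In the full theory, a contributing graph needs both a messenger loop and a light subgraph that is odd under charge conjugation. The odd part of a one-loop subgraph with at most four vector legs vanishes by anomaly cancellation, and vector self-energies have no odd part. The first candidates therefore have four loops. They consist of a messenger bubble attached to two legs of a two-loop light three-point function, with group factors ${\rm Tr}\,qy\langle N\rangle$ and ${\rm Tr}\,qc\langle N\rangle$.

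The functions multiplying these factors are universal, so we may evaluate them treating the three currents as conserved flavor currents. At two loops their correlator obeys the superconformal Ward identities, since the beta functions first enter at three loops. These identities fix its flavor-symmetric part to be a unique structure times the 't Hooft anomaly [15], which has no two-loop correction. (Ref. [16] found the analogous cancellation in QCD.) There is also no gauge-invariant contact term of the required dimension. The full tadpole thus vanishes through four loops.

In the effective theory, terms bilinear in $M_I$ and $A_r$ are either of higher order or proportional to ${\rm Tr}\,qC_I=0$. The matching condition is

$$
\Sigma={\rm Tr}\,q\,\tilde m^2\,\Pi(k). \tag{4.15}
$$

Here $\Pi_r$ is the massless vacuum polarization per unit Dynkin index. The mass insertion gives this same function because conservation of $q$ alone suffices to reduce the Yukawa group factors.

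Write the bare two-loop part of $\Pi_r$ as $(\pi_1/\epsilon+\pi_0)(\mu^2/k^2)^{2\epsilon}$. The two-loop beta function gives $\pi_1=-P$. When the subtracted function is inserted in Eq. (3.1), the ultraviolet poles are

$$
2(1+\epsilon)\Big\langle{\rm tr}\Big[\frac{\pi_1/\epsilon+\pi_0}{3\epsilon}-\frac{\pi_1}{\epsilon^2}\Big]\Big\rangle .
$$

They contribute $2\langle{\rm tr}(\pi_0-2\pi_1)\rangle$ to $\gamma^{(3)}$. Comparison with Eq. (2.3) gives $\pi_0=-7P-2\kappa c$. With $l=\ln(\mu^2/k^2)$,

$$
\Pi_r=l+2-P_r(2l+7)-2\kappa c_r. \tag{4.16}
$$

By Eq. (4.9), ${\rm Tr}\,q\tilde m^{2(2)}=0$ and ${\rm Tr}\,q\tilde m^{2(3)}=4\,{\rm Tr}\,qP\langle N\rangle$. The logarithm cancels in Eq. (4.15), which is a check on the vanishing of the full tadpole. What remains is

$$
\Sigma=-6\Lambda^2\,{\rm Tr}\,q\left[P+4\zeta(3)\,c\right]\langle N\rangle. \tag{4.17}
$$

This completes the scalar masses at four loops.

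### 4.6 The Supersymmetric Standard Model

Take $N$ copies of $\mathbf 5+\bar{\mathbf 5}$, and set $\mu$ equal to the running triplet mass. We display the corrections from $a=\alpha_3/4\pi$, from $t=y_t^2/16\pi^2$, and from the triplet Yukawa coupling $x$. The group factors are $G=3$, $Q=-3$, $C=C_M=4/3$ and $\Delta=8$.

We have $\mathcal Y[e]_r=d_rt\,(e_{Q_3}+e_{U_3}+e_{H_u})$, with $d_r=1,2,3$ for $Q_3,U_3,H_u$ and $d_r=0$ otherwise. Define

$$
\omega=16x-\left(\tfrac{488}9+16N+80\zeta(3)\right)a.
$$

With unified normalization for $a_1$, Eqs. (4.3) and (4.6) become

$$
\begin{aligned}
M_3&=Na\Lambda\left[1+6a-3a^2+a^2\left(\tfrac{820}9t-122a+8\omega\right)\right],\\
M_2&=Na_2\Lambda\left[1-36a^2+a^2\left(128t+6\omega\right)\right],\\
M_1&=Na_1\Lambda\left[1-\tfrac{132}5a^2+a^2\left(\tfrac{4736}{45}t+\tfrac{22}5\omega\right)\right],\\
A_t&=-\tfrac{16}3Na^2\Lambda\left[1+\left(11+4N+20\zeta(3)\right)a-\tfrac{39}2t-4x\right].
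\end{aligned}\tag{4.18}
$$

In units of $m_0^2=\frac83Na^2\Lambda^2$, Eqs. (4.9) and (4.13) give

$$
\begin{aligned}
\frac{\tilde m^2_{\rm squark}}{m_0^2}={}&1+\left(2N-\tfrac{14}3\right)a+2x-2d_rt\\
&+\left[12N^2+\tfrac{43}3N-\tfrac{1442}9+60\zeta(3)(N-9)\right]a^2+\left(\tfrac{76}3-8N\right)ax-6x(x+P_X)\\
&+12at+d_rt\left[18\left(1-\zeta(3)\right)t+\left(\tfrac{164}3-20N+28\zeta(3)\right)a+4x\right],\\
\frac{\tilde m^2_{H_u}}{m_0^2}={}&-12t+54\zeta(3)\,t^2+\left(208-66N-108\zeta(3)\right)at .
\end{aligned}\tag{4.19}
$$

The electroweak terms follow from the same general formulas and are to be added to these. For $\alpha_3(M)=0.07$, the pure QCD corrections to the squared squark masses are:

| $N$ | 1 | 2 | 3 |
|---|---|---|---|
| three loops | $-1.5\%$ | $-0.4\%$ | $+0.7\%$ |
| four loops | $-2.2\%$ | $-1.8\%$ | $-1.4\%$ |

The three-loop coefficient is accidentally small near $N=7/3$, so it underestimates the uncertainty of the NLO result.

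## 5 Checks by Direct Calculation

### 5.1 Messenger Yukawa Couplings

The cancellation in Section 4.3 depends on the term $p$ in Eq. (3.7) and the term $-10\,{\rm tr}P$ in Eq. (2.3). Both can be checked from the two-point function of $|\Phi|^2-|\bar\Phi|^2$ at order $x$.

At zero momentum, the quartic vertex, scalar $X$ exchange and the self-energy insertions contribute

$$
x\left[\frac{E^2}{\epsilon^2}+2I_{221}+4I_{311}-2I_{211}\right]=\frac{xE^2}{\epsilon(1-\epsilon)}
$$

per unit index. The mass counterterm adds $-2xE/\epsilon$. The sum is $x(1-1/\epsilon)$, whose finite part confirms Eq. (3.7).

For massless fields, let $b_0=(\mu^2/k^2)^\epsilon(1/\epsilon+2+\cdots)$ be the one-loop bubble. The quartic and self-energy graphs give

$$
x\,b_0^2\left[1-\frac{1-2\epsilon}{1-3\epsilon}+\mathcal O(\epsilon^3)\right]=-x\left(\frac1\epsilon+7\right)\left(\frac{\mu^2}{k^2}\right)^{2\epsilon}+\mathcal O(\epsilon).
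$$

This confirms the Yukawa part of Eq. (4.16), and with it the coefficient $-10$.

### 5.2 Bubble Chains

The terms of Eq. (4.14) with the most matter loops can be computed without Eqs. (2.3) or (3.3). Set $\mu=m_\sigma$ and $v=\ln(k^2/m_\sigma^2)-2$. Define

$$
b(v)=-\int_0^1d\xi\,\ln\left[1+\xi(1-\xi)e^{v+2}\right],\qquad \varphi=1+\frac{db}{dv},\qquad \mathcal D=\frac{a}{1+a(Nb-Qv)}.
$$

The dressed vector propagator $\mathcal D$ obeys $\partial\mathcal D=N\varphi\mathcal D^2$. Momenta with $v>v_0$ contribute to the scalar mass

$$
2C\int_{v_0}^\infty dv\,\partial^2\mathcal D=2CN\left[\mathcal D^2(v_0)+2Q'\int_{v_0}^\infty dv\,\varphi\,\mathcal D^3\right].
$$

Up to terms that vanish as $v_0\to-\infty$, we have $\int\varphi=-v_0$, $\int\varphi b=-2$ and $\int\varphi v=2-v_0^2/2$. In units of $2CNa^2$, the result is

$$
1-2aNv_0+a^2\left(12Q'^2-3NQv_0^2\right).
$$

In the effective theory the same momenta contribute through two gaugino mass insertions, as $4CN^2\int dv\,\mathcal D^3$ with $b=0$. Dimensional reduction and minimal subtraction give $\int dv\to-1-v_0$ and $\int(-v)\,dv\to(1+v_0^2)/2$. In the same units this contribution is

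$$
-2aN(1+v_0)-3a^2NQ\left(1+v_0^2\right).
$$

The difference is $1+2aN+a^2(12Q^2+27QN+12N^2)$, in agreement with Eq. (4.14).

## 6 Conclusions

We have obtained the boundary conditions of minimal gauge mediation through four loops for gaugino and scalar masses, and through three loops for $A$ terms. The scalar masses include the first nonvanishing hypercharge $D$ term.

The calculation also settles the four-loop status of gaugino screening in this model. Messenger Yukawa couplings are absorbed completely into the pole masses, so they remain screened for at least one more order than was known. Hidden gauge couplings leave the nonzero term in Eq. (4.8).

The results are running parameters at leading order in $F/M^2$. Predictions for physical masses require, in addition, the evolution to the weak scale and the threshold corrections there.
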